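\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}

\title{Tight Bounds on the Complexity of Randomly Weighted\\
Multiplicative Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the multiplicative Voronoi diagram of $n$ fixed points in the
plane, with random weights, has expected complexity $O(n\log n)$, and that
this is tight in the worst case. The upper bound improves the $O(n\log^2 n)$
bound of Har-Peled and Raichel, and the lower bound proves their conjecture
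that the answer is superlinear. For disjoint segments, convex sets and more
general sites, our bounds match up to a factor of inverse Ackermann type. We
also show that the union of randomly expanded disjoint segments has linear
expected complexity, improving the $O(n\log n)$ bound of Agarwal et al.
\end{abstract}

\section{Introduction}

The \emph{Voronoi diagram} of a set of sites divides the plane according to
which site is nearest \cite{AKL13}. It has linear size, which accounts for
much of its usefulness. This property can fail once the sites carry weights.
We determine by how much it fails when the weights are random.

\paragraph{Multiplicative Voronoi diagrams.}
In the \emph{multiplicative} diagram, the distance to each site is scaled by
the weight of that site. Bisectors of points become circles, and a cell may
break into many components. Aurenhammer and Edelsbrunner \cite{AE84} showed
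that the worst-case complexity for $n$ points is $\Theta(n^2)$.

\paragraph{Random weights and expected complexity.}
Agarwal, Har-Peled, Kaplan and Sharir \cite{AHKS14} studied the union of
disjoint convex sets that are expanded by disks of random radii. This union is
a sublevel set of a randomly weighted distance function. They bounded its
expected complexity by $O(n\log n)$ for segments and polygons of constant
size, and by $O(n^{1+\eps})$ for convex sets of constant description
complexity.

Har-Peled and Raichel \cite{HR15} bounded the whole diagram. They obtained
$O(n\log^2 n)$ for points and $O(n\log^{2+\eps}n)$ for segments and convex
sets, together with an $O(n\log^3 n)$ expected time algorithm for points. They
conjectured that the expected complexity for points is superlinear in the
worst case. Their method was extended to sites with several attributes by
Chang et al.\ \cite{CHR16}, and used in an implementation by Held and
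de~Lorenzo \cite{HL20}. To our knowledge these bounds have not been improved,
and no superlinear lower bound was known.

\paragraph{Other random models.}
Fan and Raichel \cite{FR20} proved linear bounds in two special cases: when
the weights are drawn uniformly from a set of constant size, and when the
locations are drawn uniformly from a square. Here both the locations and the
distribution of the weights are arbitrary.

\paragraph{The obstacle in the earlier analysis.}
The proof in \cite{HR15} inserts the sites by increasing weight and overlays
the unweighted cells created along the way. For points, the overlay has
expected size $O(n\log n)$ \cite{KRS11}, and this can be attained \cite{HR15}.
Within a face only $O(\log n)$ sites matter, but their diagram is bounded by
its quadratic worst case. A sharp bound has to avoid paying this price face by
face.

\subsection*{Our Results.}
The upper bounds below hold for sites in general position, and for weights
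that are either sampled independently from any distribution or randomly
permuted.
\begin{enumerate}[label=(\Roman*)]
\item For points, the expected complexity is $O(n\log n)$
(Theorem~\ref{thm:points}). The diagram can be computed in $O(n\log^2 n)$
expected time (Corollary~\ref{cor:alg}).
\item For every $n$ there are $n$ points and a distribution for which the
expected complexity is $\Omega(n\log n)$ (Theorem~\ref{thm:lower}). It can be
superlinear even for a distribution that does not depend on $n$
(Theorem~\ref{thm:fixed}).
\item For general sites, the expected complexity is
$O(\lambda_{\psi+2}(n)\log n)$ (Theorem~\ref{thm:general}). Here $\psi$ is a
constant, and $\lambda_{\psi+2}(n)$ is the nearly linear Davenport--Schinzel
function.
\item The union of randomly expanded disjoint segments, or convex polygons of
constant size, has expected complexity $O(n)$ (Theorem~\ref{thm:union}). For
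convex sets of constant description complexity it is $O(n\log n)$
(Corollary~\ref{cor:union}).
\end{enumerate}

\paragraph{Significance of results.}
For points, (I) and (II) settle the problem: the answer is $\Theta(n\log n)$.
For segments and convex sets, (II) and (III) leave only the factor
$\lambda_{\psi+2}(n)/n$, which we do not know how to remove.

\paragraph{Outline of technique.}
\begin{enumerate}[label=(\Alph*)]
\item \textbf{Counting pairs.} If a site takes territory from a lighter site,
then the two are neighbors in an unweighted diagram of a random sample. By
planarity, there are $O(n\log n)$ such pairs in expectation.
\item \textbf{Charging the heaviest site.} The region in which a site beats
lighter competitors is connected. It is therefore a single face of an
arrangement of bisectors, and its complexity is linear, or nearly so, in the
number of competitors.
\item \textbf{A cluster inside a polygon.} For the lower bound, half of the
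points form a tiny cluster, whose own diagram has about $\ln n$ nested cells.
The other half confine the cluster to a convex polygon, each side of which
crosses all of these cells.
\item \textbf{Swapping two sites.} For unions, we count how often one site
cuts another in two. Exchanging their radii turns a cut into an event that can
happen only a constant number of times per site.
\end{enumerate}
Step (A) combines the dominance observation behind the candidate sets of
\cite{HR15} with the conflict counting of Clarkson and Shor \cite{CS89}. For
points, a reduction from vertices to pairs also appears in \cite{HL20}, where
the number of pairs is bounded by $O(n\log^3 n)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} proves the
upper bound for points, and Section~\ref{sec:lower} the lower bound.
Section~\ref{sec:result} treats general sites and unions.

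\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
A \emph{site} is a nonempty, compact, connected subset of the plane, and $S$
is a set of $n\ge2$ pairwise disjoint sites. Let $d(x,s)$ be the Euclidean
distance from a point $x$ to a site $s$. A \emph{foot} of $x$ on $s$ is a
point of $s$ nearest to $x$. A \emph{stalk} from $x$ to $s$ is the segment
from $x$ to such a foot, with $x$ removed. We write $H_n=\sum_{k=1}^n1/k$.

\subsection{Multiplicative diagrams with random weights}

Fix weights $0<\omega_1\le\dots\le\omega_n$, and let
$\langle s_1,\dots,s_n\rangle$ be a uniformly random permutation of $S$. The
site $s_i$ receives the weight $\omega_i$. Put
\[
 f_i(x)=\omega_i\,d(x,s_i),\qquad S_i=\{s_1,\dots,s_i\}.
\]
This is the permutation model of \cite{AHKS14}. An upper bound in this model
also holds for independently sampled weights: condition on the multiset of
weights, and break ties at random.

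The \emph{bisector} of $s_i$ and $s_j$ is the set where $f_i=f_j$. A
\emph{vertex} of the diagram is a point where $\min_k f_k$ is attained three
times. The \emph{edges} and \emph{faces} are the connected components of the
sets where it is attained exactly twice and exactly once, respectively. The
\emph{complexity} of the diagram is the total number of vertices, edges and
faces.

\begin{remark}\label{rem:assume}
Our upper bounds for the diagram assume the following, for every assignment of
the given weights to the sites.
\begin{enumerate}[label=(\Alph*)]
\item Each bisector is a union of at most $b$ Jordan arcs, possibly unbounded,
and any two of all these arcs meet in at most $\psi$ points. Here $b$ and
$\psi$ are constants.
\item No point has the same weighted distance to four sites, and no point has
the same Euclidean distance to four sites.
\end{enumerate}
These conditions hold for points, segments, and convex sets of constant
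description complexity in general position.
\end{remark}

\begin{observation}\label{obs:stalk}
Let $s\ne t$ be sites and let $\omega\ge\omega'>0$. If
$\omega\,d(x,s)\le\omega'd(x,t)$, then $\omega\,d(y,s)<\omega'd(y,t)$ for
every point $y$ on a stalk from $x$ to $s$.
\end{observation}
\begin{proof}
With $\ell=\nrm{x-y}>0$, we have
\[
 \omega'd(y,t)\ge\omega'd(x,t)-\omega'\ell\ge\omega\,d(x,s)-\omega\ell
 =\omega\,d(y,s).
\]
Equality would force $\omega=\omega'$, $d(x,t)=d(x,s)$ and
$d(y,t)=d(x,t)-\ell$. A foot of $y$ on $t$ would then lie on the ray from $x$
through $y$, at distance $d(x,s)$ from $x$. That point belongs to $s$,
contradicting disjointness.
\end{proof}

\subsection{Unweighted neighbors}

Two sites $s,t\in R\subseteq S$ are \emph{neighbors in $R$} if some point $x$,
a \emph{witness}, satisfies $d(x,s)=d(x,t)=\min_{r\in R}d(x,r)$. The next
lemma is standard.

\begin{lemma}\label{lem:planar}
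At most $3|R|$ pairs of sites are neighbors in $R$.
\end{lemma}
\begin{proof}
The set of points whose unique nearest site in $R$ is $s$ is open and contains
$s$. By Observation~\ref{obs:stalk} it is connected, and it contains every
stalk to $s$ from a point that has $s$ among its nearest sites. These sets are
pairwise disjoint and contain no witness. Choose a witness for each pair of
neighbors. The bipartite graph joining the chosen witnesses to their nearest
sites is therefore planar. Every witness has degree two or three, and
replacing it by an edge or a triangle preserves planarity.
\end{proof}

\section{An upper bound for the randomly weighted diagram}\label{sec:upper}

\subsection{Contacts}

\begin{defn}
For $j<i$, the pair $(j,i)$ is a \emph{contact} if there is a point $x$ with
\[
 f_i(x)\le f_j(x)=\min_{k\le j}f_k(x).
\]
Let $N_i$ be the set of all $j<i$ for which $(j,i)$ is a contact.
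\end{defn}

Contacts depend on the values of the weights, but they imply a condition that
depends only on the permutation.

\begin{lemma}\label{lem:neighbor}
If $(j,i)$ is a contact, then $s_j$ and $s_i$ are neighbors in
$S_j\cup\{s_i\}$.
\end{lemma}
\begin{proof}
Let $x$ be as in the definition. Since $\omega_k\le\omega_j\le\omega_i$ for
$k\le j$, we get $d(x,s_i)\le d(x,s_j)\le d(x,s_k)$ for all $k\le j$. Move
from $x$ straight to a foot on $s_j$. Throughout the motion $s_j$ remains a
nearest site of $S_j$, and at the end it is strictly nearer than $s_i$. At
some moment the distances to $s_i$ and $s_j$ are equal, and this gives a
witness.
\end{proof}

\begin{lemma}\label{lem:contacts}
The expected number of contacts is at most $6nH_n$.
\end{lemma}
\begin{proof}
Fix $j<i$ and condition on the unordered set $R=S_j\cup\{s_i\}$. The pair
$\{s_j,s_i\}$ is then uniform among the pairs of $R$. By
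Lemmas~\ref{lem:planar} and~\ref{lem:neighbor}, the probability that $(j,i)$
is a contact is at most $3(j+1)/\binom{j+1}{2}=6/j$. Summing gives
$\sum_{j<n}6(n-j)/j\le6nH_n$.
\end{proof}

\subsection{From contacts to vertices}

We \emph{charge} each vertex of the diagram to the largest index among its
three sites. Define
\[
 C_i=\{x \mid f_i(x)<f_j(x)\text{ for all }j\in N_i\}.
\]

\begin{lemma}\label{lem:cell}
The set $C_i$ is connected. Every vertex charged to $i$ lies on the boundary
of $C_i$, and on the bisectors of $s_i$ with two sites whose indices are in
$N_i$.
\end{lemma}
\begin{proof}
The set $C_i$ contains the connected set $s_i$. By
Observation~\ref{obs:stalk}, it also contains every stalk from one of its
points to $s_i$. Hence it is connected.

Let $v$ be a vertex with indices $j,j'<i$. The point $v$ itself shows that
$j,j'\in N_i$, so $v\notin C_i$. Since $f_i(v)\le f_k(v)$ for all $k$,
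Observation~\ref{obs:stalk} places a stalk from $v$ to $s_i$ inside $C_i$.
This stalk is nonempty because the sites are disjoint. Thus $v$ lies on the
boundary of $C_i$.
\end{proof}

\begin{lemma}\label{lem:euler}
If there are $P$ contacts and $V$ vertices, then the complexity of the diagram
is $O(P+V)$.
\end{lemma}
\begin{proof}
Every edge lies on the bisector of a contact. For each contact, cut the arcs
of its bisector where they meet one another, and at the vertices defined by
this pair and a third site. This produces $O(P+V)$ subarcs. By continuity, the
interior of a subarc either lies in an edge of this pair or misses all such
edges. The diagram is thus drawn by $O(P+V)$ noncrossing subarcs, and Euler's
formula bounds the number of faces.
\end{proof}

For points, we bound the vertices of a cell by passing to three dimensions, as
in \cite{AE84}.

\begin{theorem}\label{thm:points}
The multiplicative Voronoi diagram of $n$ randomly weighted points in the
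plane has at most $36nH_n$ vertices in expectation. Its expected complexity is
$O(n\log n)$.
\end{theorem}
\begin{proof}
Lift $x$ to the point $\hat x=(x,\nrm{x}^2)$ on the unit paraboloid. The
inequality $f_i(x)^2\le f_j(x)^2$ says that $\hat x$ lies in a certain
halfspace. Intersecting these halfspaces over $j\in N_i$ gives a convex
polyhedron that has $\hat s_i$ in its interior. It has at most $|N_i|$ facets,
and so at most $3|N_i|$ edges.

By Lemma~\ref{lem:cell}, a vertex charged to $i$ lifts to a point of this
polyhedron lying on two of the bounding planes. These planes are distinct by
Remark~\ref{rem:assume}, so the point lies on an edge. A line meets the
paraboloid at most twice. Hence at most $6|N_i|$ vertices are charged to $i$.
Now apply Lemmas~\ref{lem:contacts} and~\ref{lem:euler}.
\end{proof}

\begin{corollary}\label{cor:alg}
For points in general position, the diagram can be computed in
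$O(n\log^2 n)$ expected time.
\end{corollary}
\begin{proof}
We first list a superset of the contacts. Compute the convex hull of
$\hat s_1,\dots,\hat s_n$ incrementally, in this order, with conflict lists.
In $O(n\log n)$ expected time, this finds for every facet created all the
later points that see it \cite{CS89}. Record $(j,i)$ if $j\le4$, or if
$\hat s_i$ sees a facet created at step $j$. For a contact $(j,i)$,
Lemma~\ref{lem:neighbor} shows that $\hat s_j\hat s_i$ is an edge of the hull
of the lifted set $S_j\cup\{s_i\}$. So for $j>4$ the point $\hat s_i$ sees a
facet incident to $\hat s_j$ in the hull of the lifted $S_j$. Such a facet is
created at step $j$. Hence every contact is recorded.

Next, we claim that if $s_j$ is not a nearest weighted site of $x$, then
$f_k(x)<f_j(x)$ for some $k$ that forms a contact with $j$. If
$f_j(x)=\min_{l\le j}f_l(x)$, then any $k$ with $f_k(x)<f_j(x)$ will do.
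Otherwise, by continuity, the stalk from $x$ to $s_j$ contains a point $y$
with $f_j(y)=f_k(y)=\min_{l<j}f_l(y)$ for some $k<j$. Then $(k,j)$ is a
contact, and $f_k(x)<f_j(x)$ by Observation~\ref{obs:stalk}.

The cell of $s_j$ is therefore determined by its $m_j$ recorded partners. We
find its edges in $O(m_j\log n)$ time, by intersecting the corresponding
halfspaces and then intersecting each facet with the paraboloid. A plane sweep
assembles the edges into a planar map. Since $\sum_jm_j$ has expectation
$O(n\log n)$, the bound follows.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

\subsection{The construction}

\begin{lemma}\label{lem:construction}
For all integers $m,M\ge1$ and every $\delta\in(0,1]$, there is
$\eps^*\in(0,1]$ such that for every $\eps\in(0,\eps^*]$ there are points
$p_1,\dots,p_m,q_1,\dots,q_M$ with the following property.

Give the points any weights $\omega(\cdot)\ge1$. Call a point \emph{light} if
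its weight is at most $1+\eps$. Call $q_k$ a \emph{record} if it is light and
$\omega(q_j)\ge\omega(q_k)+\delta\eps$ for all $j<k$. Then every light $p_i$
shares an edge of the diagram with every record $q_k$.

This remains true if the points are replaced by any sites sufficiently close
to them in the Hausdorff distance.
\end{lemma}
\begin{proof}
Let $o$ be the origin, let $K=8/\delta$, and for $x=(x_1,x_2)\ne o$ define
$u(x)=x_1/\nrm{x}^2$.

\emph{The polygon.} Let $\Gamma$ be the circle with diameter from $o$ to
$(1,0)$, so that $u=1$ on $\Gamma\setminus\{o\}$. We choose points
$t_1=(\frac12,\frac12),t_2,\dots,t_{m+1}$ in this order on the upper half of
$\Gamma$, approaching $o$. Let $\ell_i$ be the tangent at $t_i$, and let
$c_i=\ell_i\cap\ell_{i+1}$. If $t_i$ is fixed and $t_{i+1}$ tends to $o$, then
$c_i$ tends to a point of the vertical axis other than $o$. Hence
$u(c_i)\to0$, and we can choose the points successively so that
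\[
 u(c_i)<\frac{\delta}{4K^M}\qquad(i=1,\dots,m).
\]
The tangents bound a convex region circumscribed about $\Gamma$. It has $o$ in
its interior, and the segment $t_ic_i$ is part of its side on $\ell_i$. Let
$p_i$ be the reflection of $o$ in $\ell_i$. For $x$ in the open segment
$t_ic_i$ we have
\[
 \nrm{x-p_i}=\nrm{x}<\nrm{x-p_l}\qquad(l\ne i).
\]

For every $k\le M$, continuity gives a point of this open segment at which
$K^ku=0.3\,\delta$. Take a closed segment $I_{ik}$ that crosses $\ell_i$ at
this point. Make it so short that it avoids $o$, and that all $x\in I_{ik}$
satisfy $\nrm{x}<\nrm{x-p_l}$ for $l\ne i$, as well as
\begin{equation}\label{eq:u}
 \delta/4<K^ku(x)<\delta/3.
\end{equation}
One endpoint $x^-$ of $I_{ik}$ is nearer to $p_i$ than to $o$, and the other
endpoint $x^+$ is nearer to $o$. There are finitely many of these compact
segments. So there is $\eps^*\in(0,1]$ such that, for all $\eps\le\eps^*$, all
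$i,k$, all $x\in I_{ik}$ and all $l\ne i$,
\begin{gather}
 \nrm{x-p_l}>(1+2\eps)\nrm{x},\qquad
 \frac{\eps K^{2M}}{2\nrm{x}^2}\le\frac{\delta}{15},\label{eq:far}\\
 (1+\eps)\nrm{x^--p_i}<\nrm{x^-},\qquad
 \nrm{x^+-p_i}>(1+2\eps)\nrm{x^+}.\label{eq:ends}
\end{gather}

\emph{The cluster.} Put $q_j=(-\eps K^j,0)$. Then
\[
 \nrm{x-q_j}^2=\nrm{x}^2\Bigl(1+2\eps K^ju(x)+\eps^2K^{2j}/\nrm{x}^2\Bigr).
\]
Using $u(x)^2\le1/\nrm{x}^2$, the inequality $\sqrt{1+t}\le1+t/2$, and
\eqref{eq:far}, we obtain on every $I_{ik}$
\begin{equation}\label{eq:q}
 1+\eps K^ju(x)\le\frac{\nrm{x-q_j}}{\nrm{x}}
 \le1+\eps K^ju(x)+\frac{\delta\eps}{15}.
\end{equation}

\emph{The edges.} Let $p_i$ be light, and let $q_k$ be a record of weight
$\omega\le1+\eps\le2$. Write $F(x)=\omega\nrm{x-q_k}$. By \eqref{eq:u} and
\eqref{eq:q}, every $x\in I_{ik}$ satisfies
\[
 \nrm{x}\le F(x)\le\omega(1+0.4\,\delta\eps)\nrm{x}
 \le(\omega+0.8\,\delta\eps)\nrm{x}\le(1+1.8\,\eps)\nrm{x}.
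\]
Every site other than $p_i$ and $q_k$ has a strictly larger weighted distance
to $x$:
\begin{itemize}[nosep]
\item for $q_j$ with $j<k$, it is at least $(\omega+\delta\eps)\nrm{x}$, since
$q_k$ is a record;
\item for $q_j$ with $j>k$, it is at least
$(1+\eps K\delta/4)\nrm{x}=(1+2\eps)\nrm{x}$;
\item for $p_l$ with $l\ne i$, it is at least $(1+2\eps)\nrm{x}$, by
\eqref{eq:far}.
\end{itemize}
By \eqref{eq:ends}, the weighted distance to $p_i$ is below $F$ at $x^-$ and
above $F$ at $x^+$. So at some point of $I_{ik}$ the nearest weighted sites
are exactly $p_i$ and $q_k$, and this point lies on a common edge.

Finally, each comparison above has a positive margin that does not depend on
the weights, and replaces every weight by a bound that is at most $3$. The
comparisons therefore survive a sufficiently small perturbation of the sites.
\end{proof}

By the last part of the lemma, we may take the points to be generic. For
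continuously distributed weights, the conditions of Remark~\ref{rem:assume}
then hold with probability one.

\subsection{Choosing the weights}

Among $k$ independent uniform numbers in $[0,1]$, the probability that the
last is smaller than each of the others by at least $\eta$ is at least
\begin{equation}\label{eq:record}
 \int_0^{1-\eta}(1-\eta-h)^{k-1}\,dh=\frac{(1-\eta)^k}{k}\ge\frac1{2k}
 \qquad\text{if }k\eta\le\tfrac12.
\end{equation}

\begin{theorem}\label{thm:lower}
For every $n\ge2$ there are $\eps>0$ and $n$ points in the plane such that,
for independent weights uniform in $[1,1+\eps]$, the expected number of edges
of the diagram is at least $\frac n4H_{\lfloor n/2\rfloor}=\Omega(n\log n)$.
The same bound holds in the permutation model for a suitable set of weights.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:construction} with $m=\lceil n/2\rceil$,
$M=\lfloor n/2\rfloor$ and $\delta=1/(2M)$. All points are light, and by
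\eqref{eq:record} the expected number of records is at least $H_M/2$. Distinct
pairs of sites give distinct edges, so the expected number of edges is at
least $mH_M/2$. The last claim follows by averaging over the set of sampled
weights.
\end{proof}

The distribution in this theorem depends on $n$. Removing the dependence costs
an arbitrarily slowly growing factor.

\begin{theorem}\label{thm:fixed}
Let $g(n)\to\infty$. There is a single distribution $\xi$ such that, for
infinitely many $n$, some set of $n$ points with independent weights from
$\xi$ has a diagram of expected complexity $\Omega(n\log n/g(n))$.
\end{theorem}
\begin{proof}
Start with $a_1=1/2$. Given $a_t$, choose an integer $M_t\ge16/a_t^2$ with
$g(2M_t)\ge1/a_t$, and put $a_{t+1}=1/(8M_t)\le a_t/2$. Choose $\eps_t$ small
enough for Lemma~\ref{lem:construction} with $m=M=M_t$ and $\delta=1/(4M_t)$,
and with $\eps_t\le\eps_{t-1}/4$ if $t>1$. A sample from $\xi$ has \emph{type}
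$t\ge1$ with probability $a_t$, and is then uniform in
$[1+\eps_t/2,1+\eps_t]$. With the remaining probability it has type $0$, and
is uniform in $[3,4]$.

Fix $t\ge1$, write $M=M_t$, and take the $n=2M$ points of the lemma with
$\eps=\eps_t$. The probability that some point has type greater than $t$ is at
most $2M\cdot2a_{t+1}=1/2$. Condition on there being no such point. The
weights remain independent, and each has type $t$ with probability at least
$a_t$. Points of type $t$ are light, and all other points have weight at least
$1+2\eps_t$.

The number of points $q_k$ of type $t$ is binomial, with mean at least
$a_tM\ge4\sqrt M$. By Chebyshev's inequality, it is at least $\sqrt M$ with
probability at least $1/2$. Given the types, the $k$th of these points is a
record with probability at least $1/(2k)$, by \eqref{eq:record} with
$\eta=2\delta$. So the expected number of records is at least $(\ln M)/8$. The
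number of light points $p_i$ is independent of the number of records, and has
expectation at least $a_tM$. Removing the conditioning, the expected number of
edges is at least $a_tM(\ln M)/16\ge M\ln M/(16\,g(n))$.
\end{proof}

\section{General Sites and Applications}\label{sec:result}

\subsection{The result for general sites}

Let $\lambda_\psi(m)$ be the maximum length of a Davenport--Schinzel sequence
of order $\psi$ on $m$ symbols. This function is superadditive, and
$\lambda_\psi(bm)=O(\lambda_\psi(m))$ for constant $b$ and $\psi$ \cite{SA95}.
We use the following theorem of Guibas, Sharir and Sifrony \cite{GSS89}:
\emph{in an arrangement of $m$ Jordan arcs, any two of which meet at most
$\psi$ times, a single face has complexity $O(\lambda_{\psi+2}(m))$.}
Unbounded arcs may be truncated beyond all their intersection points.

\begin{theorem}\label{thm:general}
The multiplicative Voronoi diagram of $n$ randomly weighted sites satisfying
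Remark~\ref{rem:assume} has expected complexity
$O(\lambda_{\psi+2}(n)\log n)$.
\end{theorem}
\begin{proof}
Write $\lambda=\lambda_{\psi+2}$. The bisectors of $s_i$ with the sites $s_j$,
$j\in N_i$, consist of at most $b|N_i|$ arcs. The set $C_i$ is connected and
avoids these arcs, so it lies in one face of their arrangement. By
Lemma~\ref{lem:cell}, every vertex charged to $i$ is a vertex of this face.
Their number is thus $O(\lambda(b|N_i|))$. If $N_i\ne\emptyset$, then
superadditivity gives
\[
 \lambda(b|N_i|)\le\frac{\lambda(bn)}{\lfloor n/|N_i|\rfloor}
 =O\Bigl(|N_i|\,\frac{\lambda(n)}{n}\Bigr).
\]
Sum over $i$, and apply Lemmas~\ref{lem:contacts} and~\ref{lem:euler}.
\end{proof}

The bound in \cite{HR15} has, in place of our factor $\log n$, the worst-case
complexity of a weighted diagram of $\log n$ sites.

\subsection{Applications}

\subsubsection{Segments and convex sets}

The points in Lemma~\ref{lem:construction} may be replaced by tiny segments or
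disks. Together with Theorem~\ref{thm:general}, this gives the following.

\begin{corollary}
For $n$ randomly weighted disjoint segments, or disjoint convex sets of
constant description complexity, the worst-case expected complexity of the
diagram is $\Omega(n\log n)$ and $O(\lambda_{\psi+2}(n)\log n)$, for a
constant $\psi$.
\end{corollary}

\subsubsection{Unions of randomly expanded sites}

Let the sites be convex, and fix radii $r_1\ge\dots\ge r_n>0$. The
\emph{expansion} of $s_i$ is the set $\{x\mid d(x,s_i)\le r_i\}$, where
$\langle s_1,\dots,s_n\rangle$ is again a random permutation. Let $U$ be the
union of the expansions. We assume general position: the boundaries of two
expansions meet transversally in $O(1)$ points, and no three share a point.
Call such a meeting point a \emph{corner} if it lies on $\partial U$. The
complexity of $U$ is $O(n)$ plus the number of corners.

\begin{corollary}\label{cor:union}
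For disjoint convex sets of constant description complexity in general
position, the expected complexity of $U$ is $O(n\log n)$.
\end{corollary}
\begin{proof}
Put $\omega_i=1/r_i$. At a corner of $s_j$ and $s_i$, with $j<i$, we have
$f_i=f_j=1=\min_kf_k$. So $(j,i)$ is a contact. Each contact accounts for
$O(1)$ corners, and Lemma~\ref{lem:contacts} applies.
\end{proof}

For polygons we can remove the logarithm. From now on, each site is a segment
or a convex polygon with at most $\kappa=O(1)$ vertices. A point
$y\in\partial s_i$ is \emph{buried by} $j<i$ if $d(y,s_j)\le r_j-r_i$. The
\emph{pieces} of $s_i$ are the connected components of the part of
$\partial s_i$ that is not buried by any $j<i$.

\begin{lemma}\label{lem:pieces}
The number of corners is at most a constant times the total number of pieces.
\end{lemma}
\begin{proof}
Let $h_i(x)=d(x,s_i)-r_i$. A point $y\in\partial s_i$ lies in a piece exactly
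when $h_i(y)<h_k(y)$ for all $k\ne i$. (For $k>i$ this inequality is
automatic.)

At a corner $v$ of $s_i$ and $s_j$, we have $h_i(v)=h_j(v)=0<h_k(v)$ for all
other $k$. Along the stalk from $v$ to $s_i$, the function $h_i$ decreases at
unit rate, and no other $h_k$ decreases faster. By transversality, $h_j$
initially decreases more slowly. Hence $h_i$ is the unique minimum on the
whole stalk, and in particular the stalk ends in a piece of $s_i$. The same
holds for $s_j$.

It follows that stalks from corners to different sites are disjoint, and that
a stalk meets a piece only at its foot. Stalks from different corners to the
same convex site $s_i$ are outer normals of the same length $r_i$, so they can
share only their foot. After contracting the pieces, the corners are thus the
edges of a planar multigraph on the pieces. This multigraph has no loops, and
each pair of pieces is joined $O(1)$ times.
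\end{proof}

\begin{lemma}\label{lem:swap}
The expected total number of pieces is $O(n)$.
\end{lemma}
\begin{proof}
Let $e$ be a side of $s_i$. By convexity, the points of $e$ buried by $j$ form
a closed interval $B_j$. Remove $B_1,\dots,B_{i-1}$ from $e$ in this order.
Removing $B_j$ adds at most one component. It adds one only if $B_j$ is
nonempty, contains no endpoint of $e$, and misses all earlier intervals. If
this happens on some side of $s_i$, call $(j,i)$ a \emph{cut}. The total
number of pieces is at most $\kappa(n+\text{number of cuts})$.

Consider a cut $(j,i)$ on the side $e$. The distance between $e$ and $s_j$ is
at most $r_j-r_i$, and it is attained at an endpoint of $e$ or at a vertex of
$s_j$. The first case is impossible, as $B_j$ contains no endpoint of $e$. So
there are a vertex $z$ of $s_j$ and a point $y\in B_j$ with
\begin{equation}\label{eq:fresh}
 \nrm{y-z}\le r_j-r_i,\qquad d(y,s_k)>r_k-r_i\quad\text{for all }k<j.
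\end{equation}

As in the classical nearest neighbor argument (see \cite{Yao82}), cover the
directions by six fixed closed cones of angle $60^\circ$. For a cone $c$, let
$\Sigma(z,c,\rho)$ be the closed sector with apex $z$, directions $c$ and
radius $\rho$. Its diameter is $\rho$. Choose $c$ so that
$y\in\Sigma(z,c,r_j-r_i)$. For $k<j$, the point $y$ also lies in
$\Sigma(z,c,r_k-r_i)$, so by \eqref{eq:fresh} the site $s_k$ misses this
sector. Thus a cut implies the following event.
\begin{quote}
$\mathcal E_{ji}$: for some vertex $z$ of $s_j$ and some cone $c$, the site
$s_i$ meets $\Sigma(z,c,r_j-r_i)$, and no $s_k$ with $k<j$ meets
$\Sigma(z,c,r_k-r_i)$.
\end{quote}
Now exchange the sites in positions $j$ and $i$. This preserves the uniform
distribution on permutations, and does not move $s_1,\dots,s_{j-1}$. Hence
$\mathcal E_{ji}$ has the same probability as the following event.
\begin{quote}
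$\mathcal E'_{ji}$: for some vertex $z$ of $s_i$ and some cone $c$, the site
$s_j$ meets $\Sigma(z,c,r_j-r_i)$, and no $s_k$ with $k<j$ meets
$\Sigma(z,c,r_k-r_i)$.
\end{quote}
For a fixed permutation and a fixed $i$, each choice of $z$ and $c$ works for
at most one $j$, namely the smallest $j$ for which $s_j$ meets
$\Sigma(z,c,r_j-r_i)$. Therefore
\[
 \sum_{j<i}\Pr[\mathcal E_{ji}]=\sum_{j<i}\Pr[\mathcal E'_{ji}]\le6\kappa,
\]
and the expected number of cuts is at most $6\kappa n$.
\end{proof}

Lemmas~\ref{lem:pieces} and~\ref{lem:swap} give the following bound, which is
clearly optimal.

\begin{theorem}\label{thm:union}
The union of $n$ randomly expanded disjoint segments, or disjoint convex
polygons with a constant number of vertices, has expected complexity $O(n)$.
\end{theorem}

\section{Conclusions}

The worst-case expected complexity of the randomly weighted multiplicative
Voronoi diagram of $n$ points is $\Theta(n\log n)$. Several questions remain.
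For segments and convex sets, we do not know whether the factor
$\lambda_{\psi+2}(n)/n$ is needed, or whether Theorem~\ref{thm:union} extends
to curved convex sets. The running time in Corollary~\ref{cor:alg} exceeds the
worst-case expected output size by a logarithmic factor. Finally, our lower
bound uses weights that are extremely close to one another, and points at
widely separated scales. It would be interesting to know whether the expected
complexity is linear for a distribution such as the uniform one on $[1,2]$.

\end{document}
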